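\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\cH}{\check H}
\newcommand{\inv}{^{-1}}
\newcommand{\ab}{^{\mathrm{ab}}}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{comments}{Comments}

\begin{document}

\title[The range of the cohomology of extensions]{The range of the cohomology of extensions of Cantor minimal systems}
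\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em 2020 Mathematics Subject Classification} 37B05, 20J06, 19K14.}

\begin{abstract}
Glasner and Host attached groups $H^n(X\mid Y)$, $n\geq0$, to every factor map $(X,T)\to(Y,S)$ of Cantor minimal systems and proved that they are torsion groups. We determine exactly which groups occur.

A sequence $(A_n)$ of abelian groups occurs over a base with a given dimension group $D$ if and only if all its terms are countable torsion groups and $A_0$ embeds in $D\otimes\Q/\Z$. One base with dimension group $D$ serves for all these sequences. The proof rests on a Kan--Thurston theorem for profinite groups.

We also show that the torsion theorem does not need the minimality of $X$, and we find the optimal exponent when some fiber is finite. If $Y$ is not minimal, or if $\Z$ is replaced by $\Z^d$ with $d\geq2$, then every sequence of countable abelian groups occurs.
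\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A \emph{Cantor system} $(X,T)$ consists of a Cantor space $X$ and a homeomorphism $T$ of this space. It is \emph{minimal} when it has no nonempty proper closed invariant subset. Its \emph{dimension group} $K_0(X)$ is the group of continuous integer valued functions modulo coboundaries. For minimal systems this group, with its order and unit, is a complete invariant of strong orbit equivalence; see \cite{HPS} and \cite{GPS}.

Let $p\colon(X,T)\to(Y,S)$ be a \emph{factor map}, or \emph{extension}, that is, a continuous equivariant surjection. The dimension groups of the relative powers of $X$ over $Y$ form a complex, whose homology groups $H^n(X\mid Y)$ were introduced by Glasner and Host \cite{GH}. Their main theorem \cite[Theorem~7.1]{GH} states that, when both systems are minimal, all these groups are torsion groups and $H^0(X\mid Y)$ is the torsion subgroup of $K_0(X)/p^*K_0(Y)$. They also showed that an extension by a finite group $G$ has the cohomology of $G$, shifted by two degrees. Inclusions $K_0(Y)\to K_0(X)$ with torsion free cokernel are realized by almost one-to-one extensions in \cite{GPS1} and \cite{Su}, but for those extensions all the groups $H^n(X\mid Y)$ vanish.

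Our purpose is to turn the torsion theorem into a characterization and to find out which of its hypotheses are needed. In Section~\ref{sec:torsion} we prove it, by a short direct argument, assuming only that $Y$ is minimal. When $X$ is minimal and some fiber is finite, the same argument shows that all the groups are finite and are annihilated by the least cardinality of a fiber.

The main result is Theorem~\ref{th:main} in Section~\ref{sec:range}. \emph{Every strong orbit equivalence class contains a system $(Y,S)$ such that a sequence $(A_n)_{n\geq0}$ is the cohomology of a minimal extension of $(Y,S)$ if and only if every $A_n$ is a countable torsion group and $A_0$ embeds in $K_0(Y)\otimes\Q/\Z$.} These conditions are necessary over every minimal base. In particular, every sequence of countable torsion abelian groups occurs.

The proof has two independent parts. In Section~\ref{sec:KT} (and Appendix~\ref{app:acyclic}) we show that every continuum has the cohomology, with coefficients in $\Q/\Z$, of a metrizable profinite group. This is a profinite analogue of the theorem of Kan and Thurston \cite{KT}, and it uses the acyclic groups of Baumslag, Dyer and Heller \cite{BDH}. The closest profinite result that we know is Achinger's theorem that connected affine schemes of positive characteristic are \'etale $K(\pi,1)$ spaces \cite{Ac}. In Section~\ref{sec:base} we construct, in each strong orbit equivalence class, a system which has a minimal extension by every metrizable profinite group that its dimension group allows. Earlier work on finite group extensions includes \cite{Ma} and the construction of Weiss in \cite[Appendix~C]{GH}. The inverse systems of free groups that we use are close to those of Almeida and Costa \cite{AC}.

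Finally, in Section~\ref{sec:Zd} we show that the two remaining hypotheses cannot be dropped. Over a base which merely has a unique minimal subset, and also for almost one-to-one extensions of free minimal $\Z^d$-actions with $d\geq2$, every sequence of countable abelian groups occurs.

References to \cite{GH} follow the numbering of its arXiv version.

\section{Notation and preliminaries}

\subsection{Relative powers}
A \emph{compactum} is a compact metrizable space, and a \emph{continuum} is a nonempty connected compactum. We write $\cH^*$ for \v Cech cohomology, which on compacta agrees with sheaf cohomology \cite{Br}. It takes inverse limits of compacta to direct limits, commutes with direct limits of coefficients, and has a Mayer--Vietoris sequence for closed subsets. We also use the Vietoris--Begle theorem: a continuous surjection between compacta whose fibers have the cohomology of a point induces an isomorphism in cohomology.

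If $C$ is a zero-dimensional compactum, $\CC(C)$ is the countable group of continuous functions $C\to\Z$. Such functions extend from closed subsets. Let $\kappa\colon C\to K$ be a continuous map onto a compactum. For $k\geq1$ put
$$
C^k_\kappa=\{(x_1,\dots,x_k)\in C^k\colon\kappa(x_1)=\dots=\kappa(x_k)\},
$$
let $\kappa_k\colon C^k_\kappa\to K$ be the projection, and define $\partial_k\colon\CC(C^k_\kappa)\to\CC(C^{k+1}_\kappa)$ by
$$
\partial_kf(x_1,\dots,x_{k+1})=\sum_{j=1}^{k+1}(-1)^{j+1}f(x_1,\dots,\widehat{x_j},\dots,x_{k+1}).
$$
In all complexes of this kind, the \emph{degree} is the number $k$ of variables. For $a\in C$ we have, on the $k$-th power of the fiber containing $a$,
\begin{equation}\label{eq:contract}
(\partial_kf)(a,\cdot)=f-\partial_{k-1}\bigl(f(a,\cdot)\bigr).
\end{equation}
When $K$ is zero-dimensional we add the term $\CC(K)$ in degree $0$, with $C^0_\kappa=K$ and $\partial_0=\kappa^*$.

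The following form of cohomological descent is well known. Its last assertion is \cite[Proposition~4.3]{GH}.

\begin{lemma}\label{lem:descent}
The homology in degree $k$ of $0\to\CC(C)\to\CC(C^2_\kappa)\to\cdots$ is $\cH^{k-1}(K;\Z)$. If $K$ is zero-dimensional, then $0\to\CC(K)\to\CC(C)\to\CC(C^2_\kappa)\to\cdots$ is exact.
\end{lemma}

\begin{proof}
The constant sheaf $\Z$ on $C^k_\kappa$ is soft, and so is its direct image on $K$. The stalk of this direct image at $z$ is $\CC((\kappa\inv\{z\})^k)$. By \eqref{eq:contract} these direct images form a resolution of the constant sheaf $\Z$ on $K$. Now take global sections.
\end{proof}

\subsection{The groups $H^n(X\mid Y)$}
For a homeomorphism $T$ of a zero-dimensional compactum $X$, let $\beta f=f\circ T-f$ and
$$
\CI(X)=\ker\beta,\qquad K_0(X)=\CC(X)/\beta\CC(X).
$$
The group $K_0(X)$ is torsion free \cite[Lemma~1.1]{GH}. If $p\colon(X,T)\to(Y,S)$ is a factor map between Cantor systems, then $T$ acts diagonally on $X^k_p$, and $\partial_k$ induces $\partial_k^*\colon K_0(X^k_p)\to K_0(X^{k+1}_p)$. By definition,
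$$
H^n(X\mid Y)=\ker(\partial^*_{n+1})/\range(\partial^*_n)\qquad(n\geq0).
$$
These groups are countable. The next statement is \cite[Proposition~4.10]{GH}; we recall the proof to show that it needs no minimality.

\begin{proposition}\label{prop:inv}
$H^n(X\mid Y)$ is isomorphic to the homology in degree $n+3$ of the complex $\CI(X^\bullet_p)$.
\end{proposition}

\begin{proof}
The complex $\CC=\CC(X^\bullet_p)$ is exact by Lemma~\ref{lem:descent}. Hence the connecting maps of $0\to\beta\CC\to\CC\to K_0\to0$ and of $0\to\CI\to\CC\to\beta\CC\to0$ are isomorphisms. Each of them raises the degree by one.
\end{proof}

\subsection{Extensions by profinite groups}
Let $G$ be a metrizable profinite group, that is, a finite or Cantor group, and let $\sigma\colon Y\to G$ be continuous. The associated \emph{extension by $G$} is
$$
X=Y\times G,\qquad T(y,g)=(Sy,g\sigma(y)).
$$
We write $H^*(G;\cdot)$ for continuous cohomology with discrete coefficients \cite{Se2}, and $\widehat G=H^1(G;\Q/\Z)$ for the group of continuous homomorphisms $G\to\Q/\Z$. For finite groups the next proposition is \cite[Theorem~6.6]{GH}.

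\begin{proposition}\label{prop:group}
If $(X,T)$ is a minimal extension of $(Y,S)$ by $G$, then
$$
H^n(X\mid Y)\cong H^{n+2}(G;\Z)\cong H^{n+1}(G;\Q/\Z)\qquad(n\geq0).
$$
\end{proposition}

\begin{proof}
In the coordinates $((y,g_1),g_2g_1\inv,\dots,g_kg_1\inv)$, the transformation of $X^k_p=Y\times G^k$ is $T\times\id$. By minimality, $\CI(X^k_p)$ consists of the continuous functions on $G^k$ which are invariant under diagonal right translations. These are the homogeneous $(k-1)$-cochains of $G$, so Proposition~\ref{prop:inv} gives the first isomorphism. The second holds because $H^j(G;\Q)=0$ for $j>0$.
\end{proof}

\section{Torsion over a minimal base}\label{sec:torsion}

\begin{theorem}\label{th:torsion}
Let $p\colon(X,T)\to(Y,S)$ be a factor map between Cantor systems, with $(Y,S)$ minimal.
\begin{enumerate}
\item Every $H^n(X\mid Y)$ is a countable torsion group.
\item $H^0(X\mid Y)$ is the torsion subgroup of $K_0(X)/p^*K_0(Y)$, and it embeds in $K_0(Y)\otimes\Q/\Z$.
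\item Assume that $(X,T)$ is minimal and that some fiber of $p$ is finite. Let $e$ be the least cardinality of a fiber. Then every $H^n(X\mid Y)$ is finite and is annihilated by $e$.
\end{enumerate}
\end{theorem}

The proof adapts the averaging argument for the cohomology of a finite permutation representation, which goes back to \cite{Ad}.

\begin{proof}
(1) Let $k\geq3$ and let $f\in\CI(X^k_p)$ satisfy $\partial_kf=0$. Write $X_y=p\inv\{y\}$ and
$$
\Phi(y)=\{f(x,\cdot)\colon x\in X_y\}\subset\CC(X_y^{k-1}).
$$
Choose a finite clopen partition $\CP$ of $X$ such that $f(x_1,\dots,x_k)$ depends only on the atoms containing the points $x_i$. Let $\CP_y$ be the set of atoms which meet $X_y$. Then $\Phi(y)$ is finite, and we may view its elements as functions on $\CP_y^{k-1}$.

The sets $p(P)$, $P\in\CP$, are closed, so $\CP_{y'}\subset\CP_y$ for all $y'$ near $y$. For such $y'$, every element of $\Phi(y')$ is the restriction of an element of $\Phi(y)$, and thus $|\Phi(y')|\leq|\Phi(y)|$. The set where $|\Phi|$ attains its minimum $N$ is therefore open. It is also invariant, so it is all of $Y$. It follows that
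\begin{equation}\label{eq:bij}
\text{for $y'$ near $y$, restriction is a bijection }\Phi(y)\to\Phi(y').
\end{equation}
Define $h$ on $X^{k-1}_p$ by $h=\sum_{\phi\in\Phi(y)}\phi$ on $X_y^{k-1}$. This function is invariant, and it is continuous by \eqref{eq:bij}. By \eqref{eq:contract}, every $\phi\in\Phi(y)$ satisfies $\partial_{k-1}\phi=f$ on $X^k_y$. Hence
\begin{equation}\label{eq:Nf}
\partial_{k-1}h=Nf,
\end{equation}
and Proposition~\ref{prop:inv} gives (1).

(2) The map $p^*$ is injective on $K_0(Y)$ by \cite[Lemma~1.2]{GH}, whose proof uses only the minimality of $Y$. Suppose that $\alpha\in K_0(X)$ satisfies $l\alpha=p^*\gamma$ with $l>0$. Then $\partial_1^*\alpha=0$, because $K_0(X^2_p)$ is torsion free. Together with (1), this proves the first assertion. Since $K_0(X)$ is torsion free, the rule $\alpha\mapsto\gamma\otimes(1/l)$ gives the embedding.

(3) If a function of $\CI(X^k_p)$ vanishes over one point of $Y$, it vanishes over a neighborhood of this point, and hence everywhere. So $\CI(X^k_p)$ embeds in $\CC(X^k_y)$ for every $y$, and it is finitely generated. By (1), the groups $H^n(X\mid Y)$ are finite.

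In view of \eqref{eq:Nf}, it remains to show that $N$ divides $e$. The bijections \eqref{eq:bij} make $Z=\{(y,\phi)\colon\phi\in\Phi(y)\}$ an $N$-sheeted covering of $Y$. The map $r(x)=(p(x),f(x,\cdot))$ is a continuous surjection $X\to Z$, and it exhibits $Z$ as a factor of $X$. In particular $Z$ is minimal. Let $e'$ be the least cardinality of a fiber of $r$, so that $e\geq Ne'$. For every $\epsilon>0$, the set of $z$ such that $r\inv\{z\}$ is covered by $e'$ open sets of diameter less than $\epsilon$ is open. Thus $\{z\colon|r\inv\{z\}|=e'\}$ is a nonempty invariant $G_\delta$ set, and so it is residual. As $Z\to Y$ is a finite covering, this set contains all $N$ preimages of some point of $Y$. Therefore $e=Ne'$.
\end{proof}

\begin{comments}
The exponent $e$ is optimal, since a minimal extension by $\Z/e\Z$ has $H^0(X\mid Y)\cong\Z/e\Z$. For an isometric extension with fiber $G/H$, the proof of \cite[Theorem~6.5]{GH} gives the exponent $|G|$, which can be as large as $e!$.
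\end{comments}

\section{The range of the groups $H^n(X\mid Y)$}\label{sec:range}

\begin{theorem}\label{th:main}
Let $D$ be the dimension group of a Cantor minimal system $(Y',S')$. There exists a Cantor minimal system $(Y,S)$, strongly orbit equivalent to $(Y',S')$, such that the following conditions are equivalent for every sequence $(A_n)_{n\geq0}$ of abelian groups.
\begin{enumerate}
\item There is a factor map $X\to Z$ between Cantor systems, with $Z$ minimal and $K_0(Z)\cong D$, such that $H^n(X\mid Z)\cong A_n$ for all $n$.
\item There is a minimal extension $(X,T)$ of $(Y,S)$ by a metrizable profinite group such that $H^n(X\mid Y)\cong A_n$ for all $n$.
\item Every $A_n$ is a countable torsion group, and $A_0$ embeds in $D\otimes\Q/\Z$.
\end{enumerate}
\end{theorem}

The group $D\otimes\Q/\Z$ is divisible. For a countable torsion group $A_0$, the embedding condition therefore means that, for every prime $\ell$, the dimension of $\{a\in A_0\colon\ell a=0\}$ over $\Z/\ell\Z$ is at most that of $D/\ell D$. This always holds when $D$ is free of infinite rank. Every countable dense subgroup of $\R$ containing $1$ is the dimension group of a Cantor minimal system \cite{HPS}, so we obtain:

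\begin{corollary}
A sequence of abelian groups is the cohomology of a factor map between Cantor minimal systems if and only if all its terms are countable torsion groups. All such sequences occur over one and the same base.
\end{corollary}

Theorem~\ref{th:main} follows from the next three statements. They are proved in Section~\ref{sec:KT}, Section~\ref{sec:base} and Appendix~\ref{app:continua}, respectively.

\begin{theorem}\label{th:KT}
For every continuum $K$ there exists a metrizable profinite group $G$ such that $H^n(G;\Q/\Z)\cong\cH^n(K;\Q/\Z)$ for all $n$.
\end{theorem}

\begin{theorem}\label{th:base}
Every Cantor minimal system is strongly orbit equivalent to a Cantor minimal system $(Y,S)$ with the following property. A metrizable profinite group $G$ is the group of a minimal extension of $(Y,S)$ if and only if $\widehat G$ embeds in $K_0(Y)\otimes\Q/\Z$.
\end{theorem}

\begin{lemma}\label{lem:continuum}
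For every sequence $(A_n)_{n\geq0}$ of countable abelian groups there exists a continuum $K$ with $\cH^1(K;\Z)=0$ and $\cH^{n+2}(K;\Z)\cong A_n$ for all $n\geq0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main} assuming these statements]
Let $(Y,S)$ be given by Theorem~\ref{th:base}. Clearly (2) implies (1), and (1) implies (3) by Theorem~\ref{th:torsion}.

Assume (3) and take $K$ as in Lemma~\ref{lem:continuum}. The $A_n$ are torsion groups, so $\cH^j(K;\Q)=0$ for $j>0$. Hence $\cH^{n+1}(K;\Q/\Z)\cong A_n$ for $n\geq0$. Theorem~\ref{th:KT} provides a group $G$ with $H^{n+1}(G;\Q/\Z)\cong A_n$ for $n\geq0$. In particular $\widehat G\cong A_0$ embeds in $K_0(Y)\otimes\Q/\Z$. Thus $(Y,S)$ has a minimal extension by $G$, and Proposition~\ref{prop:group} gives (2).
\end{proof}

\begin{comments}
One cannot always take $Y=Y'$. Suppose that $Y'$ is an odometer. A cocycle with values in a finite group factors through a finite cycle. So every minimal finite or Cantor isometric extension of $Y'$ is again an odometer, and is an extension by a procyclic group. Such a group has $H^3(G;\Z)=0$. By \cite[Theorem~7.1]{GH} and Proposition~\ref{prop:group}, $H^1(X\mid Y')=0$ for every Cantor minimal extension $X$ of $Y'$. Thus the range over an individual base is not determined by its dimension group, and we do not compute it for every base.
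\end{comments}

\section{A proof of Theorem~\ref{th:KT}}\label{sec:KT}

We modify $K$, without changing its cohomology, until it has a connected profinite covering with no higher cohomology. The group $G$ will be the group of this covering.

\subsection{Finite bundles}
A \emph{finite bundle} is a principal bundle with a finite structure group $Q$. A map \emph{trivializes} a bundle if the pullback of the bundle by this map is trivial.

A finite bundle over a compactum is classified by a map into a finite subcomplex of the classifying space $BQ$, and finite complexes are absolute neighborhood retracts. This has three standard consequences. A compactum carries only countably many finite bundles, up to isomorphism. A finite bundle over a closed subset of a compactum extends to a neighborhood. A finite bundle over an inverse limit of compacta comes from a finite stage.

A complex is \emph{acyclic} if it has the integral homology of a point. The next lemma is proved in Appendix~\ref{app:acyclic}.

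\begin{lemma}\label{lem:acyclic}
Let $\xi$ be a principal $Q$-bundle over a finite complex $L$, with $Q$ finite. There exist a finite group $Q'\supset Q$, a finite acyclic complex $E$, a principal $Q'$-bundle $\eta$ over $E$, and a map $\phi\colon L\to E$ such that $\phi^*\eta\cong\xi\times_QQ'$.
\end{lemma}

\begin{lemma}\label{lem:step}
Let $\xi$ be a finite bundle over a closed subset $W$ of a continuum $K$. There exist a continuum $K'$, a map $f\colon K'\to K$ whose fibers are finite acyclic complexes, and a finite bundle $\eta'$ over $K'$, such that the projection $\eta'|_{f\inv W}\to W$ trivializes $\xi$.
\end{lemma}

\begin{proof}
The bundle $\xi$ is pulled back from a finite complex. By Lemma~\ref{lem:acyclic} there is a map $\psi\colon W\to E$ with $\psi^*\eta\cong\xi\times_QQ'$. Extend $\psi$ to an open neighborhood $U$ of $W$ and put
$$
K'=\{(z,u)\in K\times E\colon z\notin U\text{ or }u=\psi(z)\}.
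$$
This set is closed. The fibers of the first projection $f$ are points or copies of $E$, so $K'$ is connected. Let $\eta'$ be the pullback of $\eta$ by the second projection. Over $f\inv W\cong W$ this bundle is $\xi\times_QQ'$, which as a covering is a disjoint union of copies of $\xi$. It remains to recall that a principal bundle is trivialized by its own projection.
\end{proof}

\subsection{The covering}
We build continua $K=K_0\leftarrow K_1\leftarrow K_2\leftarrow\cdots$ by repeated use of Lemma~\ref{lem:step}. Once $K_j$ is defined, choose a countable family $\CW_j$ of closed subsets which contains arbitrarily small neighborhoods of every closed subset of $K_j$. There are countably many pairs $(W,\xi)$ with $W\in\CW_j$ and $\xi$ a finite bundle over $W$. By a diagonal enumeration we arrange that each pair, from each stage $j$, is treated at some stage $l\geq j$. This means that $K_{l+1}\to K_l$ is obtained by applying Lemma~\ref{lem:step} to the preimage of $W$ in $K_l$ and to the pullback of $\xi$.

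Let $K_\infty=\varprojlim K_j$. It is a continuum. By the Vietoris--Begle theorem and continuity,
\begin{equation}\label{eq:same}
\cH^*(K_\infty;\Q/\Z)\cong\cH^*(K;\Q/\Z).
\end{equation}
Let $\eta_1,\eta_2,\dots$ be the pullbacks to $K_\infty$ of the bundles produced along the way. Choose connected components $M_j$ of the fiber products $\eta_1\times_{K_\infty}\dots\times_{K_\infty}\eta_j$, in such a way that $M_{j+1}$ projects to $M_j$. Since $K_\infty$ is connected, a finite covering of it has finitely many components, each of which is clopen and projects onto $K_\infty$. Hence $M_j$ is a principal bundle over $K_\infty$ under its stabilizer $G_j$, and the projections $G_{j+1}\to G_j$ are onto. Put
$$
M=\varprojlim M_j,\qquad G=\varprojlim G_j.
$$
Then $M$ is a continuum. For a closed set $W\subset K_\infty$, let $\widetilde W$ be its preimage in $M$. We claim:
\begin{itemize}
\item[($*$)] \emph{The map $\widetilde W\to W$ trivializes every finite bundle over $W$.}
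\end{itemize}
Indeed, $W$ is the inverse limit of its images in the spaces $K_j$, so a finite bundle over $W$ comes from one of these images. There it extends to a member of $\CW_j$. The resulting pair has been treated at some stage, and $M$ maps to the corresponding bundle $\eta_i$.

\subsection{The cohomology of the covering}

\begin{lemma}\label{lem:vanish}
For every closed set $W\subset K_\infty$ and every $n\geq1$, we have $\cH^n(\widetilde W;\Q/\Z)=0$.
\end{lemma}

\begin{proof}
Let $W_j$ be the preimage of $W$ in $M_j$. A class in $\cH^1(\widetilde W;\Q/\Z)$ comes from $\cH^1(W_j;\Z/l\Z)$ for some $j$ and $l$, that is, from a principal $\Z/l\Z$-bundle $P\to W_j$. The composite $P\to W$ is a finite covering of constant degree, and so it is associated with a finite bundle whose group is a symmetric group. By ($*$), the covering $P\times_W\widetilde W\to\widetilde W$ is trivial. Now $P\times_{W_j}\widetilde W$ is a clopen subset of this trivial covering which projects onto $\widetilde W$. It therefore has a continuous section, and the class is zero.

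We continue by induction on $n$, with an argument which is classical in cohomological dimension theory. Let $n\geq2$ and suppose that $c\in\cH^n(\widetilde W;\Q/\Z)$ is not zero. By continuity and Zorn's lemma, we may shrink $W$ so that $c$ is still nonzero but vanishes over every proper closed subset of $W$. The set $W$ is not a point, because the fibers of $M\to K_\infty$ are zero-dimensional. So $W$ is the union of two proper closed subsets $W'$ and $W''$. By the Mayer--Vietoris sequence, $c$ comes from $\cH^{n-1}(\widetilde{W'\cap W''};\Q/\Z)$. This group is zero by the induction hypothesis, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:KT}]
The free action of the finite group $G_j$ on $M_j$ has a Cartan--Leray spectral sequence \cite[Chapter~V]{Gr}
$$
H^s\bigl(G_j;\cH^t(M_j;\Q/\Z)\bigr)\Longrightarrow\cH^{s+t}(K_\infty;\Q/\Z).
$$
These spectral sequences form a direct system. By \cite[I.2.2]{Se2}, the limit has second page $H^s(G;\cH^t(M;\Q/\Z))$. The group $\cH^t(M;\Q/\Z)$ is $\Q/\Z$, with the trivial action, for $t=0$. It is zero for $t>0$ by Lemma~\ref{lem:vanish}. Hence $H^n(G;\Q/\Z)\cong\cH^n(K_\infty;\Q/\Z)$, and we conclude by \eqref{eq:same}.
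\end{proof}

\section{A proof of Theorem~\ref{th:base}}\label{sec:base}

The embedding condition is necessary by Proposition~\ref{prop:group} and Theorem~\ref{th:torsion}. We construct a system for which it is sufficient.

\subsection{Towers and free groups}
We recall the Bratteli--Vershik model of \cite{HPS}. Let $V_m$, $m\geq0$, be finite alphabets with $|V_0|=1$ and $|V_m|\geq2$ for $m\geq1$. For $v\in V_{m+1}$, let $\tau_m(v)$ be a word over $V_m$ which contains every letter. Assume that all the words $\tau_m(v)$ begin and end with a fixed letter $a_m$.

These data define a simple, properly ordered Bratteli diagram, and hence a Cantor minimal system $(Y,S)$. At each level $m$, the space $Y$ is partitioned into clopen towers indexed by $V_m$. The tower $v\in V_{m+1}$ runs through the towers of level $m$ in the order given by $\tau_m(v)$. The unions $B_m$ of the bases of the towers decrease to a single point $y_0$.

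Let $F_m$ be the free group on $V_m$, and view $\tau_m$ as a homomorphism $F_{m+1}\to F_m$. As an ordered group with unit, $K_0(Y)$ is the direct limit of the groups $\Z^{V_m}=\Hom(F_m,\Z)$ under composition with the $\tau_m$. Consequently
\begin{equation}\label{eq:tensor}
K_0(Y)\otimes\Q/\Z=\varinjlim\Hom(F_m,\Q/\Z).
\end{equation}
The dimension group depends only on the number of occurrences of each letter in the words $\tau_m(v)$. We are free to choose the order of the letters.

\subsection{Two lemmas on finite groups}
The first lemma is an easy substitute for the lifting lemma of Gasch\"utz \cite{Ga}.

\begin{lemma}\label{lem:lift}
Let $N$ be a normal subgroup of a finite group $R$, and let $|V|\geq|R|$. Every map $V\to R/N$ lifts to a map $V\to R$ whose range generates a subgroup containing $N$.
\end{lemma}

\begin{proof}
Some coset is taken at least $|N|$ times. Choose a lift whose range contains this whole coset.
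\end{proof}

\begin{lemma}\label{lem:words}
Let $\rho$ be a homomorphism from the free group on a finite alphabet $V$ onto a finite group $R$, and let $a\in V$. There is a constant $c\geq1$ with the following property. Given integers $k_u\geq c$ for $u\in V$, consider the positive words which begin and end with $a$ and contain each letter $u$ exactly $k_u$ times. Their images under $\rho$ fill a coset of $[R,R]$.
\end{lemma}

\begin{proof}
Write $g\in[R,R]$ as the image of a product of commutators, and replace each inverse letter $u\inv$ by $u^{|R|-1}$. We get a positive word $w_g$ with $\rho(w_g)=g$, in which the number of occurrences of each letter is divisible by $|R|$. By appending words $u^{|R|}$, we may assume that this number is the same, say $c-2$, for all letters and all $g$. Now use the words $aw_gwa$, where $w$ is a fixed word supplying the missing letters.
\end{proof}

\subsection{The base}
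Let $R_m$ be the quotient of $F_m$ by the intersection of the kernels of all its homomorphisms to groups of order at most $m$. It is a finite group; we take $R_0$ to be trivial.

\begin{proposition}\label{prop:diagram}
Every strong orbit equivalence class contains a system $(Y,S)$ as above such that, for every $m$, we have $|V_m|\geq m$ and the image of $\tau_m(F_{m+1})$ in $R_m$ contains $[R_m,R_m]$.
\end{proposition}

\begin{proof}
Take a Bratteli--Vershik model of a system in the class, with vertex sets $W_k$. For fixed $k$, the least entry of the connecting matrix $\Z^{W_k}\to\Z^{W_l}$ tends to infinity with $l$. We construct the sets $V_m$ inductively, together with factorizations
$$
\Z^{W_{k_m}}\to\Z^{V_m}\to\Z^{W_{l_m}}
$$
of connecting maps into nonnegative matrices, the second of which has positive entries. We start with $V_0=W_0$ and $k_0=l_0=0$.

Given $V_m$, choose $a_m\in V_m$ and let $c$ be the constant of Lemma~\ref{lem:words} for $F_m\to R_m$. Put $b=\max(|R_m|,m+2)$. Choose $k_{m+1}>l_m$ so that all entries of $\Z^{V_m}\to\Z^{W_{k_{m+1}}}$ are at least $c$. Then choose $l_{m+1}$ so that the matrix $\Z^{W_{k_{m+1}}}\to\Z^{W_{l_{m+1}}}$ is a sum of $b$ matrices with positive integer entries. Let $V_{m+1}$ consist of $b$ copies of $W_{k_{m+1}}$. The diagonal map into $\Z^{V_{m+1}}$ and these $b$ matrices give the next factorization.

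The composite $\Z^{V_m}\to\Z^{V_{m+1}}$ has all its entries at least $c$. It prescribes the number of occurrences of each letter in $\tau_m(v)$, and hence the image of this word in $R_m/[R_m,R_m]$. By Lemma~\ref{lem:words}, every lift of these images to $R_m$ is realized by words beginning and ending with $a_m$. We choose the lift given by Lemma~\ref{lem:lift}.

The two inductive systems of ordered groups are intertwined, so their limits are isomorphic as ordered groups with unit. By \cite[Theorem~2.1]{GPS}, the two systems are strongly orbit equivalent.
\end{proof}

\subsection{The cocycle}
Let $(Y,S)$ be as in Proposition~\ref{prop:diagram}. Write $G=\varprojlim G_j$, where the $G_j$ are finite, $G_0$ is trivial and the maps are onto. Fix an embedding $\iota$ of $\widehat G=\bigcup\widehat{G_j}$ into the group \eqref{eq:tensor}. We call a homomorphism $\phi\colon F_m\to G_j$ \emph{admissible} if $m\geq|G_j|$, if $\phi$ is onto, and if
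\begin{equation}\label{eq:adm}
\chi\circ\phi\text{ represents }\iota(\chi)\text{ for every }\chi\in\widehat{G_j}.
\end{equation}
Since $\iota$ is injective, condition \eqref{eq:adm} alone implies that $F_m$ maps onto the abelianization $G_j\ab$.

If $\phi$ is admissible, then so is $\phi\circ\tau_m$. Indeed, it satisfies \eqref{eq:adm}, and its range contains $[G_j,G_j]$ because $\phi$ factors through $R_m$. For $l\geq m$ we write $\phi^{(l)}=\phi\circ\tau_m\circ\dots\circ\tau_{l-1}$.

\begin{lemma}\label{lem:admissible}
If $\phi\colon F_m\to G_j$ is admissible, then for some $l>m$ the map $\phi^{(l)}$ lifts to an admissible homomorphism $F_l\to G_{j+1}$.
\end{lemma}

\begin{proof}
The group $\widehat{G_{j+1}}$ is finite, so the restriction of $\iota$ to it comes from a finite stage $l$ of \eqref{eq:tensor}. By duality it has the form $\chi\mapsto\chi\circ\alpha$ for some $\alpha\colon F_l\to G_{j+1}\ab$. Increasing $l$, we may assume that $l>m$, that $l\geq|G_{j+1}|$, and that $\alpha$ and $\phi^{(l)}$ induce the same map to $G_j\ab$.

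Let $N$ be the kernel of the surjection $[G_{j+1},G_{j+1}]\to[G_j,G_j]$. Then $G_{j+1}/N$ is the fiber product of $G_j$ and $G_{j+1}\ab$ over $G_j\ab$. By Lemma~\ref{lem:lift}, the pair $(\phi^{(l)},\alpha)$ lifts to a homomorphism $\psi\colon F_l\to G_{j+1}$ whose range $R$ contains $N$. This lift satisfies \eqref{eq:adm}. Since $R$ maps onto $G_j$, the group $[R,R]$ maps onto $[G_j,G_j]$, and so $R\supset[R,R]N=[G_{j+1},G_{j+1}]$. As $R$ also maps onto $G_{j+1}\ab$, we get $R=G_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:base}]
Start with the trivial map $F_1\to G_0$. Lemma~\ref{lem:admissible} gives admissible maps $\phi_j\colon F_{m_j}\to G_j$ such that $\phi_{j+1}$ lifts $\phi_j^{(m_{j+1})}$.

We define maps $\sigma_j\colon Y\to G_j$ which are constant on each floor of the towers of level $m_j$, and whose product along the tower $v$, from bottom to top, is $\phi_j(v)$. Suppose that $\sigma_j$ is given. Its product along a tower $v$ of any level $l\geq m_j$ is $\phi_j^{(l)}(v)$. On each tower $v$ of level $m_{j+1}$, lift the values of $\sigma_j$ arbitrarily on all floors but the top one. On the top floor choose the value which makes the product equal to $\phi_{j+1}(v)$. This value also lifts that of $\sigma_j$. So the maps $\sigma_j$ are compatible and define a continuous map $\sigma\colon Y\to G$.

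An inverse limit of minimal systems is minimal, so it suffices to show that the extension $Y\times G_j$ defined by $\sigma_j$ is minimal. Left translations by $G_j$ commute with the transformation. Hence there is a minimal subset $Z$ containing $(y_0,1)$, and $H=\{g\colon(y_0,g)\in Z\}$ is the stabilizer of $Z$. Since $Z$ is closed and $G_j$ is finite, for large $l$ we have
$$
Z\cap(B_l\times G_j)\subset B_l\times H.
$$
Let $v\in V_l$, and choose $(y,g)\in Z$ with $y$ in the base of the tower $v$. At the next return of $y$ to $B_l$, the second coordinate is $g\phi_j^{(l)}(v)$. Both $g$ and this element lie in $H$, so $\phi_j^{(l)}(v)\in H$. Since $\phi_j^{(l)}$ is onto, $H=G_j$, and therefore $Z=Y\times G_j$.
\end{proof}

\section{Non-minimal bases and actions of $\Z^d$}\label{sec:Zd}

For an action of $\Gamma=\Z^d$, we let $K_0(X)$ denote the group of coinvariants $\CC(X)_\Gamma$, that is, the quotient of $\CC(X)$ by the subgroup generated by the functions $f\circ\gamma-f$. The definition of $H^n(X\mid Y)$ is unchanged, and these groups are again countable.

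\begin{theorem}\label{th:Zd}
Let $(A_n)_{n\geq0}$ be any sequence of countable abelian groups. In each of the following classes there is a factor map with $H^n(X\mid Y)\cong A_n$ for all $n$:
\begin{enumerate}
\item factor maps between Cantor systems whose base has a unique minimal subset;
\item for any given $d\geq2$, almost one-to-one factor maps between free minimal actions of $\Z^d$ on Cantor spaces.
\end{enumerate}
\end{theorem}

We first construct the example for (1). We then insert it into a $\Z^d$-odometer by blowing up a thin invariant set, a familiar way to produce almost one-to-one extensions; compare \cite{GPS1} and \cite{DPS}.

\subsection{A non-minimal base}
Let $K$ be given by Lemma~\ref{lem:continuum}, let $\kappa\colon C\to K$ be a continuous surjection from a Cantor space, and put $F=C^2_\kappa$. Let $Y_0$ be the one point compactification of $F\times\Z$, with the transformation $(s,s',j)\mapsto(s,s',j+1)$. Let $X_0$ be the closed subset of $Y_0\times F$ formed by $\{\infty\}\times F$ and by the points
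$$
[s,s',t,j]=
\begin{cases}
((s,s',j),(s,t))&\text{if }j<0,\\
((s,s',j),(s',t))&\text{if }j\geq0,
\end{cases}
\qquad(s,s',t)\in C^3_\kappa.
$$
Let $T_0$ fix $\{\infty\}\times F$ pointwise and increase $j$ by one elsewhere. It is a homeomorphism, because it changes the coordinate in $F$ only on the clopen set $\{j=-1\}$. The projection $q_0\colon X_0\to Y_0$ is a factor map.

The orbit of $[s,s',t,j]$ goes from the fixed point $(s,t)$ to the fixed point $(s',t)$, and the orbit of $[s',s,t,j]$ goes back. A pseudo-orbit can wait at a fixed point. So for every $\epsilon>0$, each point of $X_0$ lies on periodic $\epsilon$-pseudo-orbits of all large periods. Choose a sequence $(z_i)_{i\geq1}$ in $X_0$ all of whose tails are dense. Then choose distinct primes $\ell_i$ and maps $\zeta_i\colon\Z/\ell_i\Z\to X_0$ such that
\begin{equation}\label{eq:pseudo}
z_i\in\range(\zeta_i),\qquad\dist\bigl(\zeta_i(a+1),T_0\zeta_i(a)\bigr)<1/i\quad\text{for all }a.
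\end{equation}
Let $\Theta=\prod_i\Z/\ell_i\Z$, with the minimal rotation $\theta\mapsto\theta+1$. Put
$$
X_1=\Theta\times X_0,\qquad Y_1=\Theta\times Y_0,\qquad q=\id\times q_0.
$$
These are Cantor systems, and $\Theta\times\{\infty\}$ is the only minimal subset of $Y_1$. The next lemma proves part (1) of the theorem.

\begin{lemma}\label{lem:model}
$H^n(X_1\mid Y_1)\cong\cH^{n+2}(K;\Z)$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Let $k\geq1$ and $f\in\CI^k:=\CI((X_1)^k_q)$. By minimality of $\Theta$, the restriction of $f$ to the part lying over $\Theta\times\{\infty\}$ is a function $g\in\CC(F^k)$. Letting the time tend to $-\infty$ and to $+\infty$, we see that the value of $f$ at $(\theta,[s,s',t_1,j],\dots,[s,s',t_k,j])$ equals both sides of
\begin{equation}\label{eq:g}
g\bigl((s,t_1),\dots,(s,t_k)\bigr)=g\bigl((s',t_1),\dots,(s',t_k)\bigr).
\end{equation}
So $g$ determines $f$. Conversely, if $g\in\CC(F^k)$ satisfies \eqref{eq:g} whenever $s,s',t_1,\dots,t_k$ lie in one fiber of $\kappa$, then composing $g$ with the coordinates in $F$ gives an element of $\CI^k$.

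Let $\pi\colon F\to C$ be the first projection. The space $F^k_\pi$ consists of the points $((s,t_1),\dots,(s,t_k))$, and it maps onto $C^k_\kappa$ by forgetting $s$. We get an exact sequence of complexes, in degrees $k\geq1$,
$$
0\to\CI^k\to\CC(F^k)\oplus\CC(C^k_\kappa)\to\CC(F^k_\pi)\to0,
$$
in which the last map sends $(g,h)$ to $g|_{F^k_\pi}-h(t_1,\dots,t_k)$. By Lemma~\ref{lem:descent}, the complexes $\CC(F^\bullet)$ and $\CC(F^\bullet_\pi)$ are exact in degrees $k\geq2$. In degrees $k\geq3$, the homology of $\CI^\bullet$ is therefore that of $\CC(C^\bullet_\kappa)$, namely $\cH^{k-1}(K;\Z)$. Now apply Proposition~\ref{prop:inv}.
\end{proof}

\subsection{A minimal action of $\Z^d$}
Write $\Gamma=\Z\times\Lambda$ with $\Lambda=\Z^{d-1}$, and let $\Omega$ be the $2$-adic completion of $\Lambda$. Then $\Gamma$ acts freely and minimally on $\Theta\times\Omega$. For $\omega\neq0$, let $\nu(\omega)$ be the least $i\geq1$ with $\omega\notin2^i\Omega$, and put
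$$
\zeta(\theta,\omega)=\zeta_{\nu(\omega)}(\theta_{\nu(\omega)}).
$$
This map is continuous on $\Theta\times(\Omega\setminus\{0\})$. Let $X$ be the closed set
$$
\bigl\{(\theta,\omega,(x_\lambda))\in\Theta\times\Omega\times X_0^\Lambda\colon x_\lambda=\zeta(\theta,\omega+\lambda)\text{ whenever }\omega+\lambda\neq0\bigr\}.
$$
An element $\mu\in\Lambda$ acts on $X$ by $(\theta,\omega,(x_\lambda))\mapsto(\theta,\omega+\mu,(x_{\lambda+\mu}))$. The generator $T$ of $\Z$ sends $\theta$ to $\theta+1$ and fixes $\omega$. It replaces $x_\lambda$ by $T_0x_\lambda$ if $\omega+\lambda=0$, and the other coordinates are then determined. When $\omega+\lambda\neq0$, the new coordinate of index $\lambda$ is within $1/\nu(\omega+\lambda)$ of $T_0x_\lambda$, by \eqref{eq:pseudo}. Hence the bijection $T$ is continuous, and we have a free action of $\Gamma$.

Define $Y$ in the same way from $Y_0$ and $q_0\circ\zeta$. Applying $q_0$ to each coordinate gives a factor map $p\colon X\to Y$. It is one-to-one over the points with $\omega\notin\Lambda$.

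We check that $X$ is minimal. A nonempty closed invariant set projects onto $\Theta\times\Omega$, and so it contains every point with $\omega\notin\Lambda$. It suffices to approximate a point $(\theta,0,(x_\lambda))$ by such points. Choose $\omega^{(i)}\notin\Lambda$ with $\nu(\omega^{(i)})=i$. Change only the $i$-th coordinate of $\theta$, so as to obtain $\theta^{(i)}$ with $\zeta(\theta^{(i)},\omega^{(i)})=z_i$. Along a subsequence with $z_i\to x_0$, the points of $X$ over $(\theta^{(i)},\omega^{(i)})$ converge to the given point. Thus $X$ and $Y$ are minimal. Being infinite and zero-dimensional, they are Cantor spaces.

\subsection{The cohomology of this extension}
For any factor map $p\colon X\to Y$ between actions of $\Gamma=\Z^d$, $d\geq1$, consider the complex of $\Gamma$-modules
$$
\CD^k(p)=\CC(X^k_p)/p_k^*\CC(Y),\qquad\CD^0(p)=0.
$$

\begin{lemma}\label{lem:reduced}
$H^n(X\mid Y)$ is the homology in degree $n+1$ of $\CD^\bullet(p)_\Gamma$.
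\end{lemma}

\begin{proof}
We have $\CD^k(p)_\Gamma=K_0(X^k_p)/J^k$, where $J^k=p_k^*K_0(Y)$ and $J^0=K_0(Y)$. For $k\geq1$ there are equivariant maps over $Y$ in both directions between $X$ and $X^k_p$. So the kernel of $p_k^*$ on $K_0(Y)$ does not depend on $k\geq1$. Moreover, $\partial_k^*p_k^*$ equals $p_{k+1}^*$ for even $k$ and is zero for odd $k$. It follows that the subcomplex $J^\bullet$ is exact in all degrees $k\geq1$, and the long exact sequence gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Zd}\,\textup{(2)}]
Let $p$ be the map constructed above. For $\lambda\in\Lambda$, the coordinates $\theta$ and $x_\lambda$ identify the subset $\{\omega=-\lambda\}$ of $X^k_p$ with $(X_1)^k_q$. We claim that restriction to these subsets gives an isomorphism
\begin{equation}\label{eq:induced}
\CD^k(p)\to\bigoplus_{\lambda\in\Lambda}\CD^k(q).
\end{equation}

A function $f\in\CC(X^k_p)$ depends only on $\theta$, on $\omega$, and on the coordinates with index in a finite set $\Lambda_0$. For $\lambda\notin\Lambda_0$, its restriction to $\{\omega=-\lambda\}$ is a function of $\theta$ alone. So the map takes its values in the direct sum. If every restriction of $f$ factors through $Y_1$, then $f$ is constant on all fibers of $p_k$, and so it factors through $Y$. Thus the map is injective. Finally, let $g\in\CC((X_1)^k_q)$ and $\lambda\in\Lambda$. Applying $g$ to $\theta$ and to the $k$ coordinates of index $\lambda$ gives a function on $X^k_p$. Its image is the class of $g$ in the summand $\lambda$, and zero in all the others. This proves the claim.

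The isomorphism \eqref{eq:induced} commutes with the differentials. The transformation $T$ acts on each summand through the transformation of $X_1$, and $\Lambda$ permutes the summands simply transitively. Therefore $\CD^\bullet(p)_\Gamma\cong\CD^\bullet(q)_\Z$. By Lemmas~\ref{lem:reduced} and~\ref{lem:model},
$$
H^n(X\mid Y)\cong H^n(X_1\mid Y_1)\cong A_n.\qedhere
$$
\end{proof}

\appendix

\section{A proof of Lemma~\ref{lem:acyclic}}\label{app:acyclic}

\noindent\textbf{a)} A group $U$ is \emph{mitotic} if, for every finitely generated subgroup $B$, there exist $s,t\in U$ such that $s\inv Bs$ commutes with $B$ elementwise and $t\inv bt=b\,s\inv bs$ for all $b\in B$. Mitotic groups have the integral homology of a point \cite[Theorem~4.2]{BDH}.

We use the standard locally finite example. Let $Q_0=Q$. Given $Q_i$, let $Q_i\times Q_i$ act on itself by left translations. The embeddings $b\mapsto(b,1)$, $b\mapsto(1,b)$ and $b\mapsto(b,b)$ define three free actions of $Q_i$ on the same finite set. They are therefore conjugate in the symmetric group of this set. Embed this symmetric group in an alternating group $Q_{i+1}$ of degree at least $5$, and identify $Q_i$ with $Q_i\times\{1\}$. Then $U=\bigcup Q_i$ is mitotic, and $Q_i$ is perfect for $i\geq1$.

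\medskip\noindent\textbf{b)} For $i\geq1$, let $BQ_i\to BQ_i^+$ be Quillen's plus construction; see \cite{HH}. The space $BQ_i^+$ is simply connected, the map is a homology isomorphism, and its homotopy fiber is acyclic. The maps $BQ_i\to BQ_{i+1}$ extend to maps $BQ_i^+\to BQ_{i+1}^+$. The mapping telescope of the latter maps is simply connected and has the homology of $U$, so it is contractible.

Let $L\to BQ$ classify $\xi$. Since $L$ is compact, the composite $L\to BQ_i^+$ is null-homotopic for some $i\geq1$. Put $Q'=Q_i$. Then $L\to BQ'$ lifts, up to homotopy, to the acyclic homotopy fiber $P$ of $BQ'\to(BQ')^+$.

\medskip\noindent\textbf{c)} By Serre's theorem \cite{Se1}, a simply connected space has finite homotopy groups if and only if its reduced integral homology groups are finite. So $(BQ')^+$ has finite homotopy groups, and hence so does $P$. By the same theorem, the universal cover of $P$ has finitely generated homology groups. A connected complex with finite fundamental group and with this last property is homotopy equivalent to a complex with finite skeleta \cite[Theorems~A and~B]{Wa}. We replace $P$ by such a complex.

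\medskip\noindent\textbf{d)} Take $N\geq\max(2,\dim L)$. We may assume that $L$ is mapped into the skeleton $P^{(N)}$. The reduced homology of this skeleton is concentrated in degree $N$, where it is free of finite rank. Since $H_N(P)=0$, it is generated by the attaching maps of the $(N+1)$-cells of $P$. Thus every class in $H_N(P^{(N)})$ is represented by a map from the $N$-sphere.

Attach $(N+1)$-cells to $P^{(N)}$ along maps representing a basis. The result is a finite acyclic complex $E$. Since $\pi_N(BQ')=0$, the map $P^{(N)}\to BQ'$ extends to $E$. The bundle $\eta$ classified by this extension, and the composite $\phi\colon L\to P^{(N)}\subset E$, have the required property. \qed

\section{Continua with prescribed cohomology}\label{app:continua}

Lemma~\ref{lem:continuum} is a \v Cech version of the usual construction of Moore spaces. We include a proof.

Fix $n\geq0$ and a free resolution
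$$
0\to\Z^{(I)}\overset{a}{\longrightarrow}\Z^{(J)}\to A_n\to0
$$
with $I$ and $J$ countable. Write $a(e_i)=\sum_ja_{ij}e_j$. Let $\Sigma_I$ be the one point compactification of $I\times\R^{n+1}$. It is a continuum whose reduced cohomology is $\Z^{(I)}$, concentrated in degree $n+1$. Define $\Sigma_J$ in the same way.

For every pair $(i,j)$ choose $|a_{ij}|$ open balls in $\{j\}\times\R^{n+1}$, all the chosen balls being disjoint. Map each of them homeomorphically onto $\{i\}\times\R^{n+1}$, with the orientation given by the sign of $a_{ij}$. Send the rest of $\Sigma_J$ to the point at infinity. Each $i$ involves only finitely many balls, so compact subsets of $I\times\R^{n+1}$ have compact preimages. We thus obtain a continuous map $\Sigma_J\to\Sigma_I$, and it induces $a$ in degree $n+1$.

The mapping cone $L_n$ of this map is a continuum whose reduced cohomology is $A_n$, concentrated in degree $n+2$. Let $K$ be the inverse limit of the wedges $L_0\vee\dots\vee L_n$ under the natural retractions. By continuity, the reduced cohomology of $K$ is the direct sum of those of the $L_n$. \qed

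\end{document}
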